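\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\PX}{\mathcal P_X}
\newcommand{\IX}{\mathcal I_X}
\newcommand{\JX}{\mathcal J_X}
\newcommand{\B}{\mathcal B}
\newcommand{\RE}{\mathrel{\mathscr R^E}}
\newcommand{\LE}{\mathrel{\mathscr L^E}}
\newcommand{\RF}{\mathrel{\mathscr R^F}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\Iff}{\ \Leftrightarrow\ }
\newcommand{\set}[2]{\{#1:#2\}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codom}{codom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Rest}{Rest}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
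\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{A short proof that partition monoids are Ehresmann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
East and Gray proved that the partition monoid $\PX$ over any set $X$ is Ehresmann with respect to the idempotents of the dual symmetric inverse monoid. We derive their theorem from two products that can be read off from the definition of multiplication. The main observation is that two partitions have equal kernels precisely when they have equal products with the partition into singletons. This turns the Ehresmann congruence condition into an instance of the associative law. One of the two product formulae also yields the largest left-, right- and two-sided restriction submonoids of $\PX$.
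\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Every element $x$ of an inverse semigroup has a least idempotent left identity $xx^{-1}$, and a least idempotent right identity $x^{-1}x$. The Ehresmann semigroups of Lawson \cite{Lawson} keep these two operations while doing without inverses. Their local identities are drawn from a chosen semilattice, and are required to be compatible with multiplication. Such a semigroup can be regarded as an ordered category, a viewpoint with applications in representation theory \cite{Stein,MS}.

The standard example is the monoid of binary relations on a set. East and Gray \cite[Theorem~4.8]{EG} found a second one: the partition monoid $\PX$ is Ehresmann with respect to the semilattice $F$ of idempotents of the dual symmetric inverse monoid \cite{FLeech}. Their result has since been used in \cite{MS,CEF}. Its proof has two stages. First, the left identities from $F$ of a partition are determined, using the description of Green's preorders due to FitzGerald and Lau \cite{FLau}; they turn out to depend only on its kernel. Second, equality of kernels is shown to be a left congruence, by cutting a path in one product graph into alternating segments and rebuilding it in another. We are not aware of a different proof in the literature.

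The aim of this note is to dispense with both Green's preorders and the path argument. Let $\om$ be the partition whose blocks are all singletons. Multiplying on the right by $\om$ preserves the kernel of a partition and erases everything else, so
\[
\ker(\al)=\ker(\be)\Iff\al\om=\be\om.
\]
The equation on the right is plainly preserved by left multiplication, and this settles the second stage. The first stage reduces to noting that left multiplication by an element of $F$ is a join of equivalence relations.

The results are those of \cite{EG}, and our contribution is the proof. Its idea is borrowed from the calculus of relations \cite{Tarski}, where the domain of a relation is recorded by its product with the universal relation. The same device appears in Resende's stably supported quantales \cite{Resende}, whose Ehresmann structure is discussed in \cite{KL}. Within diagram monoids, left congruences of the form $\set{(s,t)}{su=tu}$ are used to find presentations in \cite{CEF}, and transversal-free partitions serve to record kernels and cokernels in \cite{EMRT}.

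Section \ref{s:pre} fixes terminology, and Section \ref{s:BX} recalls the argument for relations that serves as our model. In Section \ref{s:PX} we prove the East--Gray theorem (Lemma \ref{l:products} and Theorem \ref{t:F}), and then recover the restriction submonoids (Proposition \ref{p:rest}). Section \ref{s:other} records the consequences for two related monoids.

\section{Ehresmann semigroups and restriction semigroups}\label{s:pre}

\subsection{Ehresmann semigroups}\label{ss:E}

Let $E$ be a semilattice in a semigroup $S$: i.e., a subsemigroup of commuting idempotents. For $x,y\in S$, we write $x\RE y$ if $ex=x\Iff ey=y$ for all $e\in E$. The equivalence $\LE$ is defined in the same way using right identities. We call $S$ \emph{left $E$-Ehresmann} if:
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=12mm]
\item \label{L1} each $\RE$-class has exactly one member in $E$, and
\item \label{L2} $x\RE y$ implies $ax\RE ay$, for all $a,x,y\in S$.
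\end{enumerate}
The mirror images of these conditions define \emph{right $E$-Ehresmann} semigroups, and $S$ is \emph{$E$-Ehresmann} if all four conditions hold. They are inherited by subsemigroups that contain $E$.

Suppose $x\mapsto x^\circ$ is an involution of $S$, so that $x^{\circ\circ}=x$ and $(xy)^\circ=y^\circ x^\circ$, and suppose it fixes every element of $E$. Then $x\LE y\Iff x^\circ\RE y^\circ$, so the left and right Ehresmann properties are equivalent.

\subsection{Restriction semigroups}\label{ss:R}

An $E$-Ehresmann semigroup $S$ is \emph{right-restriction} if $Ex\sub xE$ for all $x\in S$, \emph{left-restriction} if $xE\sub Ex$ for all $x\in S$, and \emph{restriction} if it is both. In any $E$-Ehresmann semigroup, the set
\[
\Rest_R(S,E)=\set{x\in S}{Ex\sub xE}
\]
contains $E$. It is also closed under products, since $Exy\sub xEy\sub xyE$ for any two of its members. It is therefore the largest right-restriction subsemigroup containing $E$. The left-handed version is denoted $\Rest_L(S,E)$, and the intersection $\Rest(S,E)$ of the two is the largest restriction subsemigroup containing $E$.

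\section{Monoids of binary relations}\label{s:BX}

This well-known example is included for motivation only. Let $\B_X$ be the monoid of relations on~$X$, and let $E$ consist of the identity maps on the subsets of $X$. The identity map on $A$ is a left identity for $\al\in\B_X$ exactly when $A$ contains the domain $\dom(\al)$. The universal relation $\nabla=X\times X$ satisfies $\al\nabla=\dom(\al)\times X$. Hence
\[
\al\RE\be\Iff\dom(\al)=\dom(\be)\Iff\al\nabla=\be\nabla.
\]
The middle condition gives \ref{L1}, and the last gives \ref{L2}. For partitions, the kernel will take the place of the domain, and $\om$ will take the place of $\nabla$.

\section{Partition monoids}\label{s:PX}

\subsection{Definitions}

Let $X$ be any set, finite or infinite, and let $X'$ and $X''$ be disjoint copies of it. The elements of $\PX$ are the partitions of $X\cup X'$, which we identify with equivalence relations. A partition may be represented by any graph having its blocks as components. Vertices in $X$ are called \emph{upper}, and those in $X'$ \emph{lower}.

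Given $\al,\be\in\PX$, rename each lower vertex $x'$ of $\al$, and each upper vertex $x$ of $\be$, as $x''$. The union of the resulting graphs is the \emph{product graph} $\Pi(\al,\be)$. Two vertices of $X\cup X'$ are related in $\al\be$ when they lie in the same component of $\Pi(\al,\be)$; this does not depend on the representing graphs. Under this product $\PX$ is a monoid. Exchanging the upper and lower vertices turns product graphs upside down, and so defines an involution $\al\mapsto\al^\circ$.

The \emph{kernel} $\ker(\al)$ is the restriction of the equivalence $\al$ to $X$. A block meeting both $X$ and~$X'$ is a \emph{transversal}, and $\dom(\al)$ is the set of upper vertices that lie in transversals. We also put $\coker(\al)=\ker(\al^\circ)$ and $\codom(\al)=\dom(\al^\circ)$.

Write $\Eq(X)$ for the set of equivalences on $X$, and define
\[
\id_\ve=\set{A\cup A'}{A\in X/\ve}\quad\text{for $\ve\in\Eq(X)$,}\qquad\text{and}\qquad F=\set{\id_\ve}{\ve\in\Eq(X)}.
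\]
Thus $\ker(\id_\ve)=\ve$ and $\id_\ve^\circ=\id_\ve$. The set $F$ consists of the idempotents of the \emph{dual symmetric inverse monoid} $\JX=\set{\al\in\PX}{\dom(\al)=\codom(\al)=X}$; see \cite{FLeech}.

\subsection{Ehresmann structure}

Let $\om\in\PX$ be the partition into singletons. We write $\al\vee\ve$ for the equivalence on $X\cup X'$ generated by $\al\in\PX$ and $\ve\in\Eq(X)$.

\begin{lemma}\label{l:products}
Let $\al\in\PX$ and $\ve\in\Eq(X)$. Then
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
\item \label{i:join} $\id_\ve\al=\al\vee\ve$,
\item \label{i:om} the blocks of $\al\om$ are the $\ker(\al)$-classes and the lower singletons.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:join}. Represent $\id_\ve$ by the edges $\{x,x'\}$ for $x\in X$, and $\{x,y\}$ for $(x,y)\in\ve$. Contracting each edge $\{x,x''\}$ of $\Pi(\id_\ve,\al)$ leaves the graph of $\al$ with the edges of $\ve$ added.

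\medskip\noindent
\ref{i:om}. Since $\om$ has no edges, $\Pi(\al,\om)$ consists of a copy of $\al$ on $X\cup X''$, together with the isolated vertices of $X'$.
\end{proof}

In particular, part \ref{i:join} gives $\id_\ve\id_\eta=\id_{\ve\vee\eta}$, so $F$ is a semilattice.

\begin{thm}[East and Gray {\cite[Theorem 4.8]{EG}}]\label{t:F}
The monoid $\PX$ is $F$-Ehresmann for every set $X$.
\end{thm}

\begin{proof}
By Lemma \ref{l:products}\ref{i:join}, we have $\id_\ve\al=\al$ if and only if $\ve\sub\ker(\al)$. Together with part \ref{i:om}, this gives
\[
\al\RF\be\Iff\ker(\al)=\ker(\be)\Iff\al\om=\be\om.
\]
By the middle condition, $\id_{\ker(\al)}$ is the only element of $F$ in the $\RF$-class of $\al$, so \ref{L1} holds. By the last condition \ref{L2} holds, since $\al\om=\be\om$ implies $\theta\al\om=\theta\be\om$ for every $\theta\in\PX$. The involution fixes $F$ pointwise, so the right-handed conditions follow.
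\end{proof}

\begin{rem}\label{r:assoc}
The proof uses associativity, which is presupposed in calling $\PX$ a monoid, and is used in \cite{EG} as well. It too can be checked without following paths. We include the argument, which is due to Do\v sen and Petri\'c \cite{DP} for finite sets; see also \cite{EJK}. Let $\Sub(X)$ be the power set of $X$, and for $\al\in\PX$ put
\[
\overline\al=\set{(A,B)}{A\cup B'\text{ is a union of blocks of }\al}\in\B_{\Sub(X)}.
\]
This relation determines $\al$, as the blocks are the minimal non-empty unions. Now $(A,C)\in\overline{\al\be}$ if and only if, for some $B\sub X$, no edge of $\Pi(\al,\be)$ leaves $A\cup B''\cup C'$. The latter says that $(A,B)\in\overline\al$ and $(B,C)\in\overline\be$. So $\al\mapsto\overline\al$ is injective and multiplicative, and $\PX$ inherits associativity from $\B_{\Sub(X)}$. Note that $\overline\om$ is the universal relation, which accounts for the analogy with Section \ref{s:BX}.
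\end{rem}

\begin{rem}\label{r:notE}
For $A\sub X$, let $\id_A$ have the blocks $\{a,a'\}$ for $a\in A$, with all other blocks singletons. These partitions form the semilattice $E$ of idempotents of the symmetric inverse monoid $\IX$. When $|X|\geq2$, the example of \cite[Remark 4.9]{EG} shows that $\PX$ is not $E$-Ehresmann. Indeed, fix distinct $x,y\in X$, and let $\al$ have the blocks $\{x,y\}$, $\{x',y'\}$, and $\{z,z'\}$ for $z\neq x,y$. Neither $\al$ nor $\id_X$ has a singleton block, so neither has a left identity in $E$ other than $\id_X$. Hence $\al\RE\id_X$. Put $\theta=\id_{X\setminus\{y\}}$ and $e=\id_{X\setminus\{x,y\}}$. Then $\theta\al=e\al$ and $e\theta=e\neq\theta$. So $e$ is a left identity for $\theta\al$ but not for $\theta\id_X$, and \ref{L2} fails.
\end{rem}

\subsection{Restriction subsemigroups}

The join formula also gives a quick route to \cite[Proposition 4.16]{EG}. We assume here that $X$ is non-empty, and write $\nabla=X\times X$ and $\zeta=\{X,X'\}$.

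\begin{prop}\label{p:rest}
We have
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
\item \label{i:R} $\Rest_R(\PX,F)=\set{\al\in\PX}{\dom(\al)=X\text{ or }\ker(\al)=\nabla}$,
\item \label{i:L} $\Rest_L(\PX,F)=\set{\al\in\PX}{\codom(\al)=X\text{ or }\coker(\al)=\nabla}$,
\item \label{i:LR} $\Rest(\PX,F)=\JX\cup\{\zeta\}$, in which $\zeta$ is a zero element.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{i:R}. By Lemma \ref{l:products}\ref{i:join} and its dual, $F\al$ consists of the joins $\al\vee\ve$, and $\al F$ of the joins $\al\vee\eta'$. Here $\ve$ and $\eta$ range over $\Eq(X)$, and $\eta'$ is the copy of $\eta$ on $X'$.

If $\ker(\al)=\nabla$, then $F\al=\{\al\}\sub\al F$. If $\dom(\al)=X$, then every block of $\al$ meets $X'$, so a partition $\be$ coarser than $\al$ is determined by its restriction to $X'$. Thus $\be=\al\vee\coker(\be)'\in\al F$, and this applies to every $\be\in F\al$. If neither condition holds, then $\al$ has a block $A\subsetneq X$. This is a block of every $\al\vee\eta'$, but not of $\al\vee\nabla$, so $F\al\not\sub\al F$.

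\medskip\noindent
\ref{i:L}. Apply the involution to \ref{i:R}.

\medskip\noindent
\ref{i:LR}. If $\al$ has a transversal, then $\ker(\al)=\nabla$ forces $\dom(\al)=X$, and dually. So the conditions in \ref{i:R} and \ref{i:L} together say that $\al\in\JX$. If $\al$ has no transversal, they say that $\ker(\al)=\coker(\al)=\nabla$: i.e., that $\al=\zeta$. Finally, for $\al\in\JX\cup\{\zeta\}$ the set $X$ lies in a single component of $\Pi(\al,\zeta)$, and $X'$ is another component. So $\al\zeta=\zeta$, and dually $\zeta\al=\zeta$.
\end{proof}

\section{Other diagram monoids}\label{s:other}

The two conclusions of \cite[Section 5]{EG} on the existence of Ehresmann structures follow by passing to submonoids, as they do there.

Let $Y=X\cup\{\infty\}$, where $\infty\notin X$. The \emph{rook partition monoid} is the submonoid of $\mathcal P_Y$ whose members have $\infty$ and $\infty'$ in one block. It contains the semilattice $G=\set{\id_\ve}{\ve\in\Eq(Y)}$, so it is $G$-Ehresmann by Theorem \ref{t:F} and Subsection \ref{ss:E}.

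The \emph{partial Brauer monoid} is the submonoid of $\PX$ whose members have blocks of size at most two. It contains the semilattice $E$ and the partition $\al$ of Remark \ref{r:notE}, so it is not $E$-Ehresmann when $|X|\geq2$.

\end{document}
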